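\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\val}{val}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\Cc}{C_{\mathsf{c}}}
\newcommand{\Cu}{C_{\mathsf{u}}}
\newcommand{\WAP}{\mathcal{WAP}}
\newcommand{\SAP}{\mathcal{SAP}}
\newcommand{\erg}{\mathsf{erg}}
\newcommand{\mus}{\mu_{\mathsf{s}}}
\newcommand{\oM}{\overline{M}}
\newcommand{\eps}{\varepsilon}

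\begin{document}
\title[Double limits and the hull of a measure]{On Double Limits and the Hull of a Translation Bounded Measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lenz and Strungaru proved that the hull of a weakly almost periodic measure contains the strongly almost periodic part of the measure, and that this part generates the only minimal component. We remove the hypothesis. For every translation bounded measure, these statements, unique ergodicity and pure point diffraction hold up to an error bounded by the defect in Grothendieck's double limit criterion, and we find the optimal constants. This is so although a measure of small defect can be far from all weakly almost periodic measures. The estimates come from a two-point form of the Erd\H{o}s sumset theorem, which also identifies the regionally proximal pairs of a minimal metric system with pairs of iterated limits. On second countable groups we obtain double limit conditions which are necessary and sufficient for an Eberlein decomposition inside the hull and for Weyl almost periodicity.
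\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

Diffraction theory describes a solid by a translation bounded measure $\mu$ on a locally compact abelian group $G$. Long range order is read off from the \textbf{hull} $\XX(\mu)$, the vague closure of the translates of $\mu$. The picture is particularly complete when $\mu$ is weakly almost periodic. Such a measure has an \textbf{Eberlein decomposition} $\mu=\mus+\mu_0$, in which $\mus$ is strongly almost periodic and $\mu_0$ vanishes in the mean \cite{EBE,ARMA}. The main theorem of Lenz and Strungaru \cite[Thm.~3.15]{LS} says that
\[
\mus\in\XX(\mu).
\]
With the help of the theory of Ellis and Nerurkar \cite{EN}, they deduce that $\XX(\mus)$ is the only minimal component, and that the hull is uniquely ergodic and has pure point spectrum with continuous eigenfunctions.

The spectral conclusions have since been extended. Lenz, Spindeler and Strungaru \cite{LSS} showed that they characterize the Weyl almost periodic measures; see \cite{GRM,FGL} for the related notion of mean equicontinuity. In another direction, Conant and Pillay \cite{CP} showed that a stable function on an amenable group is nearly constant on most of each translate of a Bohr set. Stability is a uniform strengthening of weak almost periodicity, expressed by bounds on the length of finite ladders. Conant and Terry \cite{CT} prove regularity lemmas for functions of two variables with such a bound at one scale.

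Our aim is a form of the theorem of \cite{LS} which holds for \emph{every} translation bounded measure, including those with several minimal components or with continuous diffraction. The error is governed by the \textbf{double limit defect}
\[
\Delta(f)=\sup\Big|\lim_i\lim_j f(s_i+t_j)-\lim_j\lim_i f(s_i+t_j)\Big|,\qquad \Delta_c(\mu)=\Delta(c*\mu).
\]
By Grothendieck's criterion \cite{Gro}, $\mu$ is weakly almost periodic exactly when $\Delta_c(\mu)=0$ for all $c\in\Cc(G)$. Quantities of this type are familiar as measures of weak noncompactness \cite{AT,FHMZ}.

Our main result, Theorem \ref{thm:main}, finds in each minimal component of $\XX(\mu)$ a measure $\nu$ such that, for all $c\in\Cc(G)$ at once,
\begin{align*}
\inf_{\rho\in\SAP(G)}\|c*(\nu-\rho)\|_\infty&\le\Delta_c(\mu),\\
|c*(\mu-\nu)|&\le\Delta_c(\mu)+\text{a function of uniform mean zero},\\
\|c*(\nu-\nu')\|_\infty&\le\Delta_c(\mu).
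\end{align*}
Here the function of mean zero is nonnegative, and $\nu'$ is the measure found in any other minimal component. The theorem of \cite{LS} is the case of zero defect. Likewise, Theorem \ref{thm:spectral} bounds the distance between invariant measures, and it bounds the continuous part of the diffraction by
\[
\int|\widehat c|^2\,d\widehat\gamma_{\mathsf c}\le\tfrac14\Delta_c(\mu)^2
\]
for real $c*\mu$, with $\frac13$ in the complex case. All these constants are optimal.

One might hope to explain such estimates by showing that a function of small defect is uniformly close to a weakly almost periodic one. This is false. For real $f$ we determine the best constant $C$ for which $f$ can always be approximated to within $C\Delta(f)+\eps$ by an almost periodic function (Theorem \ref{thm:approx} and Section \ref{sec:optimal}):
\begin{itemize}
\item outside a set of arbitrarily small upper Banach density, $C=\frac12$;
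\item outside a set of Banach density zero, $C=\frac32$;
\item with no exceptional set there is no such $C$, even if weakly almost periodic approximants are allowed.
\end{itemize}
If the hull of $f$ is minimal, its distance to the almost periodic functions is exactly $\frac12\Delta(f)$.

For second countable $G$ we also find out how much of Grothendieck's criterion the conclusions of \cite{LS} require. The Eberlein decomposition inside the hull requires precisely that two iterated limits of translates of $\mu$ agree whenever both lie in supports of ergodic measures (Theorem \ref{thm:eberlein}). The spectral conclusions require precisely that they always agree in the mean (Theorem \ref{thm:weyl}). The latter adds a double limit criterion to the characterization in \cite{LSS}.

Our method comes from the Erd\H{o}s sumset theorem of Moreira, Richter and Robertson \cite{MRR}: a set of integers of positive upper Banach density contains a sum of two infinite sets. From the ergodic proofs of Host \cite{Host} and of Kra, Moreira, Richter and Robertson \cite{KMRR,KMRR2} we take three ideas. One adjoins a group rotation to make the eigenfunctions continuous (a device from \cite{HK}), discards the weakly mixing part, and chooses the sequences inductively. Those proofs put both iterated limits into one set. We need to steer them to two prescribed points, which may belong to different ergodic measures. Theorem \ref{thm:ladder} shows that the only obstruction comes from the Bohr compactification. An earlier asymmetric pattern, for a set and one of its translates, appears in \cite{DGJLLM}.

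Section \ref{sec:background} fixes the notation, and Section \ref{sec:limits} contains the theorem on iterated limits. We apply it to the hull in Section \ref{sec:hull} and to the spectrum in Section \ref{sec:spectral}. Section \ref{sec:optimal} proves the claims of optimality by examples on $G=\ZZ$.

\section{Background and notation}\label{sec:background}

Throughout, $G$ is a locally compact abelian group. Countability assumptions are made only where they are stated. We write $\Cu(G)$ for the bounded uniformly continuous functions, $\Cc(G)$ for the continuous functions of compact support, and $a_+=\max(a,0)$.

The closed subspaces $SAP(G)$ and $WAP(G)$ of $\Cu(G)$ consist of the functions whose translates are relatively compact in the norm topology and the weak topology, respectively. Let $K$ be the Bohr compactification of $G$, with its Haar probability measure and the canonical homomorphism $\iota:G\to K$. Then $SAP(G)=\{g\circ\iota: g\in C(K)\}$.

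A complex Radon measure $\mu$ is \textbf{translation bounded} if $\sup_t|\mu|(t+A)<\infty$ for all compact $A\subset G$. These measures form the space $\cM^\infty(G)$. For $c\in\Cc(G)$ we have $c*\mu\in\Cu(G)$, and we put $\|\mu\|_c=\|c*\mu\|_\infty$. We write $\mu\in\SAP(G)$ if every $c*\mu$ lies in $SAP(G)$, and define $\WAP(G)$ in the same way.

\subsection{Dynamical systems and means}

A \textbf{dynamical system} is a compact Hausdorff space $X$ with a continuous action $T$ of $G$. For $H\in C(X)$ and $x\in X$ we define $H_x\in\Cu(G)$ by $H_x(t)=H(T^tx)$. Every $f\in\Cu(G)$ has this form: take for $X$ the pointwise closure of the translates of $f$ and for $H$ the evaluation at $0$.

On measures we use the action $T^t\mu=\delta_{-t}*\mu$. The hull $\XX(\mu)$ is a dynamical system, and it is metrizable if $G$ is second countable \cite{BL,LS}. The functions $\phi_c(\omega)=c*\omega(0)$ are continuous on it and satisfy $\phi_c(T^t\omega)=c*\omega(t)$.

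By an \textbf{invariant measure} on $X$ we mean an invariant Radon probability measure. It is \textbf{ergodic} if it is extreme among these or, equivalently, if all invariant $L^2$-functions are constant. We put
\[
X_\erg=\bigcup\{\supp m: m\text{ ergodic}\}.
\]
Each minimal component is the support of an ergodic measure and so lies in $X_\erg$. Images of ergodic measures are ergodic. Hence a continuous $G$-map $X\to X'$ sends $X_\erg$ into $X'_\erg$.

An \textbf{invariant mean} is a positive translation invariant linear functional $M$ on $\Cu(G)$ with $M(1)=1$. For real $h$, let $\oM(h)$ be the supremum of $M(h)$ over all invariant means. If $G$ is $\sigma$-compact and $(A_n)$ is a van Hove sequence, then
\begin{equation}\label{eq:vH}
\oM(h)=\lim_n\sup_{t\in G}\frac1{|A_n|}\int_{t+A_n}h(s)\,ds.
\end{equation}
Indeed, an invariant mean takes the same value on $h$ and on its moving averages, and weak-$*$ cluster points of averages over sets $t_n+A_n$ are invariant means.

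We call $h\in\Cu(G)$ \textbf{null} if $\oM(|h|)=0$, and a measure $\mu$ \textbf{null} if every $c*\mu$ is null. A null element of $SAP(G)$ vanishes. The null elements of $\WAP(G)$ are the null weakly almost periodic measures of \cite{ARMA,LS}.

\begin{lemma}\label{lem:means}
Let $x_0\in X$ have dense orbit.
\begin{itemize}
\item[(a)] The invariant measures on $X$ are exactly the functionals $H\mapsto M(H_{x_0})$, where $M$ is an invariant mean.
\item[(b)] For real $H\in C(X)$ and $x\in X$ we have
\[
\oM(H_x)\le\oM(H_{x_0})=\sup\Big\{\int H\,dm: m\text{ ergodic}\Big\}.
\]
\item[(c)] For $H\in C(X)$, the function $H_{x_0}$ is null if and only if $H$ vanishes on $X_\erg$. In this case every $H_x$ is null.
\end{itemize}
\end{lemma}

\begin{proof}
For any $x$ and $M$, the functional $H\mapsto M(H_x)$ is an invariant measure. Conversely, $H\mapsto H_{x_0}$ is an isometry. So an invariant measure is an invariant functional of norm one on an invariant subspace of $\Cu(G)$, with value $1$ at $1$. Its extensions of norm one are positive and form a nonempty, convex, weak-$*$ compact, translation invariant set. The Markov--Kakutani theorem gives an invariant extension. This proves (a). Now (b) follows from the Krein--Milman theorem, and (c) is (b) for $|H|$.
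\end{proof}

\subsection{The double limit defect}

\begin{definition}
The \textbf{defect} of $f\in\Cu(G)$ is
\[
\Delta(f)=\sup\Big|\lim_i\lim_j f(s_i+t_j)-\lim_j\lim_i f(s_i+t_j)\Big|,
\]
where the supremum runs over all sequences $(s_i),(t_j)$ in $G$ for which all the limits exist. For $\mu\in\cM^\infty(G)$ and $c\in\Cc(G)$ we put $\Delta_c(\mu)=\Delta(c*\mu)$.
\end{definition}

The limits can always be made to exist by passing to subsequences. Therefore $\Delta$ is a seminorm. By \cite[Th\'eor\`eme 6]{Gro}, its kernel is $WAP(G)$. It follows that
\begin{equation}\label{eq:easy}
\Delta(f)\le\diam f(G)\qquad\text{and}\qquad\Delta(f)\le2\dist(f,WAP(G)),
\end{equation}
where distances are taken in the supremum norm.

We put $J(f)=1/2$ if $f$ is real, and $J(f)=1/\sqrt3$ otherwise. These are the Jung constants: a set of diameter at most $D$ lies in a closed disc of radius $D/2$ if it is contained in $\RR$, and of radius $D/\sqrt3$ if it is contained in $\CC$.

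\section{Double limits in dynamical systems}\label{sec:limits}

In this section we show that iterated limits of translates can be prescribed. We fix a dynamical system $X$ and a point $x_0$ with dense orbit.

\subsection{The phase}

Let $G$ act on $X\times K$ by $T^t(x,k)=(T^tx,k+\iota t)$, and let $Y$ be the orbit closure of $y_0=(x_0,0)$. We call $\pi(x,k)=k$ the \textbf{phase} of $(x,k)\in Y$. Functions on $X$ are also regarded as functions on $Y$.

The projection $Y\to X$ is onto. By Lemma \ref{lem:means}(a), each invariant measure on $X$ lifts to an invariant measure on $Y$. As $\iota(G)$ is dense, $\pi$ maps each nonempty closed invariant set onto $K$, and each invariant measure to Haar measure.

For an invariant measure $m$ on $Y$, let $E_m:L^2(Y,m)\to L^2(K)$ be the conditional expectation, determined by
\[
\int_Y h\cdot(g\circ\pi)\,dm=\int_K E_mh(z)\,g(z)\,dz\qquad(g\in L^2(K)).
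\]
It preserves positivity and boundedness, and $E_m(h\cdot(g\circ\pi))=g\,E_mh$ for bounded $g$. We need the following form of the theorem of Koopman and von Neumann \cite{KvN}. The proof is included since $G$ is arbitrary.

\begin{lemma}\label{lem:KvN}
Let $m$ be an ergodic measure on $Y$ and $h,\eta\in L^2(Y,m)$. Then
\[
s\longmapsto\int_Y h\cdot(\eta\circ T^s)\,dm-\int_K E_mh(z)\,E_m\eta(z+\iota s)\,dz
\]
is a null function.
\end{lemma}

\begin{proof}
The unitary representation $U_sa=a\circ T^s$ is strongly continuous, so its matrix coefficients lie in $\Cu(G)$. With $\xi=\eta-(E_m\eta)\circ\pi$, the function in question is $\langle U_s\xi,\overline h\rangle$.

The eigenvalue of an eigenfunction $e$ is a continuous character of $G$ and hence comes from a character $\chi$ of $K$. Then $e\cdot\overline{\chi\circ\pi}$ is invariant, and therefore constant. As $E_m\xi=0$, we see that $\xi$ and all $U_s\xi$ are orthogonal to every eigenfunction.

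Let $M$ be an invariant mean, and define an operator $Q$ by
\[
\langle Qa,b\rangle=M_s\big(\langle a,U_s\xi\rangle\langle U_s\xi,b\rangle\big).
\]
It is positive, commutes with the representation, and annihilates every eigenfunction. By Bessel's inequality its trace is at most $\|\xi\|^2$, so it is compact. If $Q\neq0$, it has a finite dimensional eigenspace with positive eigenvalue. This space is invariant under the commuting unitaries $U_s$, so it contains an eigenfunction, which is impossible. Thus $Q=0$, and $M_s(|\langle U_s\xi,\overline h\rangle|^2)=0$. The Cauchy--Schwarz inequality gives the claim.
\end{proof}

\subsection{Prescribing two iterated limits}

Fix ergodic measures $m,m'$ on $Y$ and a phase $k\in K$. For nonnegative $\varphi,\psi\in C(Y)$ put
\[
I(\varphi,\psi)=(E_{m'}\varphi*E_m\psi)(k)=\int_K E_{m'}\varphi(k-z)\,E_m\psi(z)\,dz .
\]
In the construction below, $\varphi$ records the conditions on the next $s_i$, and $\psi$ those on the next $t_j$. Positivity of $I$ is the property that allows the construction to continue.

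\begin{lemma}\label{lem:step}
Let $\varphi,\psi,\eta\in C(Y)$ be nonnegative with $I(\varphi,\psi)>0$. Assume that $\eta(u)>0$ for some $u\in\supp m$ of phase $k$. Then there is $s\in G$ with
\[
\varphi(T^sy_0)>0\qquad\text{and}\qquad I\big(\varphi,\psi\cdot(\eta\circ T^s)\big)>0 .
\]
\end{lemma}

\begin{proof}
Define bounded nonnegative functions by
\[
F=E_{m'}\varphi,\qquad h(y)=F(k-\pi y)\,\psi(y),\qquad H(z)=E_mh(z)=F(k-z)\,E_m\psi(z).
\]
Then $I(\varphi,\psi\cdot(\eta\circ T^s))=\int h\cdot(\eta\circ T^s)\,dm$. By Lemma \ref{lem:KvN}, this differs by a null function of $s$ from $C(\iota s)$, where
\[
C(a)=\int_K H(z)\,E_m\eta(z+a)\,dz .
\]
Both $C$ and $F*H$ are continuous on $K$, since translation is continuous in $L^2(K)$. Let $M$ be an invariant mean which represents $m'$ as in Lemma \ref{lem:means}(a). Using $\pi(T^sy_0)=\iota s$, we obtain
\begin{align*}
M_s\Big(\varphi(T^sy_0)\,I\big(\varphi,\psi\cdot(\eta\circ T^s)\big)\Big)
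&=\int_Y\varphi\cdot(C\circ\pi)\,dm'=\int_K F(a)\,C(a)\,da\\
&=\int_K(F*H)(w)\,E_m\eta(w)\,dw\\
&=\int_Y(F*H)(\pi y)\,\eta(y)\,dm(y).
\end{align*}
The last integrand is continuous and nonnegative. Moreover,
\[
(F*H)(k)=\int_K F(k-z)^2\,E_m\psi(z)\,dz>0,
\]
because this integrand is positive wherever the integrand of $I(\varphi,\psi)$ is. Thus $(F*H)(\pi y)\,\eta(y)$ is positive at the point $y=u$ of $\supp m$. Hence the mean is positive, and the function under the mean is positive at some $s$.
\end{proof}

Alternating between the two measures now gives the central result of the section.

\begin{theorem}\label{thm:ladder}
Let $u,v\in Y_\erg$ have the same phase. For $n\ge1$, let $U_n$ and $V_n$ be neighbourhoods of $u$ and $v$, respectively. Then there are sequences $(s_i),(t_j)$ in $G$ with
\[
T^{s_i+t_j}y_0\in U_i\quad\text{for }i\le j,\qquad T^{s_i+t_j}y_0\in V_j\quad\text{for }i>j .
\]
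\end{theorem}

\begin{proof}
Choose ergodic $m,m'$ with $u\in\supp m$ and $v\in\supp m'$, and let $k$ be the common phase. Choose nonnegative $\eta_n,\eta_n'\in C(Y)$ which vanish outside $U_n$ and $V_n$, respectively, and satisfy $\eta_n(u)=\eta'_n(v)=1$. We construct the sequences so that
\[
\varphi_n=\prod_{j\le n}\eta'_j\circ T^{t_j},\qquad\psi_n=\prod_{i\le n}\eta_i\circ T^{s_i}
\]
satisfy $I(\varphi_n,\psi_n)>0$. For $n=0$ we have $I(1,1)=1$.

Assume $I(\varphi_{n-1},\psi_{n-1})>0$. Lemma \ref{lem:step} gives $s_n$ with
\[
\varphi_{n-1}(T^{s_n}y_0)>0\qquad\text{and}\qquad I(\varphi_{n-1},\psi_n)>0 .
\]
Convolution on $K$ is commutative, so the lemma also holds with the roles of $(m,\psi)$ and $(m',\varphi)$ exchanged. Applied to $\eta_n'$ and $v$, it gives $t_n$ with
\[
\psi_n(T^{t_n}y_0)>0\qquad\text{and}\qquad I(\varphi_n,\psi_n)>0 .
\]
The two inequalities on the left imply $T^{s_n+t_j}y_0\in V_j$ for $j<n$, and $T^{s_i+t_n}y_0\in U_i$ for $i\le n$.
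\end{proof}

\begin{remark}
For $G=\ZZ$, the positive mean in Lemma \ref{lem:step} leaves infinitely many choices at each step, so the sequences can be taken injective. The case $u=v$, applied to $x_0=1_A$, is then the sumset theorem of \cite{MRR}. The theorem becomes false if $Y_\erg$ is replaced by its closure; see Example \ref{ex:threehalves}.
\end{remark}

\begin{definition}
We call $(x,x')\in X\times X$ a \textbf{double limit pair} of $x_0$ if there are sequences $(s_i),(t_j)$ in $G$ with
\[
x=\lim_i\lim_jT^{s_i+t_j}x_0\qquad\text{and}\qquad x'=\lim_j\lim_iT^{s_i+t_j}x_0 .
\]
\end{definition}

\begin{corollary}\label{cor:pairs}
\begin{itemize}
\item[(a)] If $(x,k),(x',k)\in Y_\erg$, then $|\Phi(x)-\Phi(x')|\le\Delta(\Phi_{x_0})$ for all $\Phi\in C(X)$.
\item[(b)] If $(x,k),(x',k)\in Y_\erg$ and $X$ is metrizable, then $(x,x')$ is a double limit pair.
\item[(c)] If $(x,x')$ is a double limit pair, then $(x,k),(x',k)\in Y$ for some $k\in K$.
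\end{itemize}
\end{corollary}

\begin{proof}
Let $u=(x,k)$ and $v=(x',k)$ lie in $Y_\erg$, and let $p$ be a continuous map from $Y$ to a metric space. Apply Theorem \ref{thm:ladder} to the preimages of the balls of radius $1/n$ about $p(u)$ and $p(v)$. Since $p(Y)$ is compact, a diagonal argument gives subsequences along which the inner limits of $p(T^{s_i+t_j}y_0)$ exist. The two iterated limits are then $p(u)$ and $p(v)$. Taking $p=\Phi$ gives (a), and taking the projection to $X$ gives (b).

For (c), let $a$ and $b$ be cluster points of $(\iota s_i)$ and $(\iota t_j)$. As $Y$ is closed, it contains $(\lim_jT^{s_i+t_j}x_0,\iota s_i+b)$ for each $i$, and therefore $(x,a+b)$. In the same way it contains $(x',a+b)$.
\end{proof}

\subsection{Minimal systems}

For minimal systems we obtain a complete description of the double limit pairs.

\begin{lemma}\label{lem:minimal}
If $X$ is minimal, then so is $Y$. In particular, $Y_\erg=Y$.
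\end{lemma}

\begin{proof}
A minimal subset $Z$ of $X\times K$ projects onto $X$. Its translates in the second coordinate are minimal and cover $X\times K$. The one containing $y_0$ is $Y$.
\end{proof}

Two points of a minimal system are regionally proximal if and only if they have the same image in the maximal equicontinuous factor, which is a rotation on a compact group \cite{Aus}.

\begin{theorem}
Let $X$ be minimal and metrizable, and let $x_0\in X$ be arbitrary. The double limit pairs of $x_0$ are exactly the regionally proximal pairs.
\end{theorem}

\begin{proof}
In a compact group rotation the two iterated limits agree, by joint continuity of addition. So double limit pairs are regionally proximal.

For the converse, let $L$ be the closed subgroup of those $l\in K$ for which translation by $l$ in the second coordinate preserves $Y$. Minimal sets which meet are equal. So, by Lemma \ref{lem:minimal}, $q(x)=\{k:(x,k)\in Y\}$ is a single coset of $L$. The $G$-map $q:X\to K/L$ has closed graph and is therefore continuous. Since $K/L$ is equicontinuous, regionally proximal points $x,x'$ satisfy $q(x)=q(x')$. Now Corollary \ref{cor:pairs}(b) applies.
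\end{proof}

\section{The hull of a translation bounded measure}\label{sec:hull}

In this section we prove the main theorem. When a measure $\mu$ is given, $Y$ is formed from $X=\XX(\mu)$ and $x_0=\mu$.

\subsection{The minimal components}

We first pass from equal phases to nearby phases.

\begin{lemma}\label{lem:near}
In the setting of Section \ref{sec:limits}, let $\Phi\in C(X)$ and $f=\Phi_{x_0}$. Let $Z\subset Y_\erg$ be compact and $\eps>0$.
\begin{itemize}
\item[(a)] There is an open neighbourhood $W$ of $0$ in $K$ such that
\[
|\Phi(y)-\Phi(y')|\le\Delta(f)+\eps\quad\text{for all }y,y'\in Z\text{ with }\pi y-\pi y'\in W.
\]
\item[(b)] There is $g\in C(K)$ with $|\Phi-g\circ\pi|\le J(f)\Delta(f)+\eps$ on $Z$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The pairs $(y,y')\in Z\times Z$ with $|\Phi(y)-\Phi(y')|\ge\Delta(f)+\eps$ form a compact set. By Corollary \ref{cor:pairs}(a), its image under $(y,y')\mapsto\pi y-\pi y'$ does not contain $0$. Let $W$ be the complement of this image.

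(b) Cover $K$ by finitely many open sets $O_l$ with $O_l-O_l\subset W$. By (a), the set $\Phi(Z\cap\pi^{-1}O_l)$ lies in a disc of radius $J(f)(\Delta(f)+\eps)$, with centre $z_l$ say. Put $g=\sum_lz_l\beta_l$, where $(\beta_l)$ is a partition of unity subordinate to the cover.
\end{proof}

\begin{theorem}\label{thm:main}
Let $\mu\in\cM^\infty(G)$ be arbitrary. In each minimal component $S$ of $\XX(\mu)$ one can choose a measure $\nu_S$ such that the following hold for all $c\in\Cc(G)$.
\begin{itemize}
\item[(a)] $\inf\{\|\nu_S-\rho\|_c:\rho\in\SAP(G)\}\le\Delta_c(\mu)$.
\item[(b)] The function $\big(|c*(\mu-\nu_S)|-\Delta_c(\mu)\big)_+$ is null.
\item[(c)] $\|\nu_S-\nu_{S'}\|_c\le\Delta_c(\mu)$ for any two minimal components $S,S'$.
\end{itemize}
\end{theorem}

\begin{proof}
The set $Y\cap(S\times K)$ is nonempty, closed and invariant. Choose a minimal subset $Z$ of it. As $\pi(Z)=K$, there is $\nu=\nu_S\in S$ with $(\nu,0)\in Z$. Then $(T^t\nu,\iota t)\in Z\subset Y_\erg$ for all $t\in G$. These choices do not involve $c$.

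(a) Fix $c$ and $\eps>0$, and take $W$ from Lemma \ref{lem:near}(a) for $\Phi=\phi_c$. Let $m$ be an invariant measure on $Z$. Let $\beta\in C(K)$ be nonnegative, of integral one, and zero outside $W$. Define
\[
\rho(b)=\int_Z\omega(b)\,\beta(k)\,dm(\omega,k)\qquad(b\in\Cc(G)).
\]
If $b$ is supported in a translate of a compact set $A$, then all $\omega\in\XX(\mu)$ satisfy $|\omega(b)|\le\|b\|_\infty\sup_t|\mu|(t+A)$. The average $\rho$ obeys the same bound, so $\rho\in\cM^\infty(G)$. Invariance of $m$ gives, for every $b\in\Cc(G)$,
\[
b*\rho(t)=\int_Z\phi_b(T^t\omega)\,\beta(k)\,dm(\omega,k)=\int_Z\phi_b(\omega)\,\beta(k-\iota t)\,dm(\omega,k).
\]
The right side is a continuous function on $K$ evaluated at $\iota t$. Hence $\rho\in\SAP(G)$.

For $b=c$, the formula shows that $c*\rho(t)$ is an average of $\phi_c$ over points of $Z$ with phase in $\iota t+W$. On the other hand, $c*\nu(t)$ is the value of $\phi_c$ at the point $(T^t\nu,\iota t)$ of $Z$. By the choice of $W$, we get $\|\nu-\rho\|_c\le\Delta_c(\mu)+\eps$.

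(b) Let $X'$ be the orbit closure of $(\mu,\nu,0)$ in $\XX(\mu)\times\XX(\mu)\times K$. Deleting the first or the second coordinate gives two continuous $G$-maps $X'\to Y$. So for $(\omega,\omega',k)\in X'_\erg$, both $(\omega,k)$ and $(\omega',k)$ lie in $Y_\erg$. By Corollary \ref{cor:pairs}(a), the continuous function
\[
(\omega,\omega',k)\longmapsto\big(|\phi_c(\omega)-\phi_c(\omega')|-\Delta_c(\mu)\big)_+
\]
vanishes on $X'_\erg$. Lemma \ref{lem:means}(c) gives the claim.

(c) Apply Corollary \ref{cor:pairs}(a) to $(T^t\nu_S,\iota t)$ and $(T^t\nu_{S'},\iota t)$ for each $t$.
\end{proof}

The case of zero defect is the theorem of Lenz and Strungaru.

\begin{corollary}[{\cite[Thm.~3.15, Cor.~3.16]{LS}}]
If $\mu\in\WAP(G)$, then $\mus\in\XX(\mu)$, and $\XX(\mus)$ is the only minimal component of $\XX(\mu)$.
\end{corollary}

\begin{proof}
By (a) and the closedness of $SAP(G)$, each $\nu_S$ lies in $\SAP(G)$. By (b), $\mu-\nu_S$ is null. So $\mus=\nu_S\in S$ for every minimal component $S$.
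\end{proof}

By \cite[Cor.~3.9]{LS}, a weakly almost periodic measure with minimal hull is strongly almost periodic. This too becomes an inequality.

\begin{corollary}\label{cor:minimalhull}
If $\XX(\mu)$ is minimal, then for all $c\in\Cc(G)$
\[
\tfrac12\Delta_c(\mu)\le\inf_{\rho\in\SAP(G)}\|\mu-\rho\|_c\le\Delta_c(\mu).
\]
\end{corollary}

\begin{proof}
The lower bound follows from \eqref{eq:easy}. By Lemma \ref{lem:minimal}, we may take $Z=Y$ and $\nu=\mu$ in the proof of Theorem \ref{thm:main}.
\end{proof}

\subsection{Approximation by almost periodic functions}

We next look at a single function, such as $c*\mu$, and allow any almost periodic function as an approximant.

\begin{theorem}\label{thm:approx}
Let $f\in\Cu(G)$, $J=J(f)$ and $\eps>0$.
\begin{itemize}
\item[(a)] There is $g\in SAP(G)$ with $\oM\big((|f-g|-J\Delta(f))_+^2\big)\le\eps^2$.
\item[(b)] There is $g\in SAP(G)$ such that $\big(|f-g|-(1+J)\Delta(f)-\eps\big)_+$ is null.
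\item[(c)] If $f=\Phi_{x_0}$ for a continuous function $\Phi$ on a minimal system, then $\dist(f,SAP(G))\le J\Delta(f)$. If in addition $f$ is real, then
\[
\dist(f,SAP(G))=\dist(f,WAP(G))=\tfrac12\Delta(f).
\]
\end{itemize}
\end{theorem}

\begin{proof}
Write $f=\Phi_{x_0}$, where $x_0$ has dense orbit in $X$ and $\Phi\in C(X)$.

(a) For an ergodic measure $m$ on $Y$ and $\delta>0$, consider
\[
C_{m,\delta}=\{g\in L^2(K):|\Phi-g\circ\pi|\le J\Delta(f)+\delta\ \ m\text{-almost everywhere}\}.
\]
Since $g\mapsto g\circ\pi$ is an isometry into $L^2(Y,m)$, this set is bounded, closed and convex, hence weakly compact. Any finitely many of these sets have a common element, by Lemma \ref{lem:near}(b) applied to the union of the supports. So there is $g_0$ in all of them.

Choose $g_1\in C(K)$ with $\|g_1-g_0\|_2\le\eps$. For each ergodic $m$, the continuous function $H=(|\Phi-g_1\circ\pi|-J\Delta(f))_+$ is almost everywhere at most $|g_1-g_0|\circ\pi$. Thus $\int H^2\,dm\le\eps^2$. By Lemma \ref{lem:means}(b), we can take $g=g_1\circ\iota$.

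(b) Let $Z\subset Y$ be minimal, and take $g_1\in C(K)$ from Lemma \ref{lem:near}(b). Each $y\in Y_\erg$ has the same phase as some $z\in Z$. By Corollary \ref{cor:pairs}(a),
\[
|\Phi(y)-g_1(\pi y)|\le|\Phi(y)-\Phi(z)|+|\Phi(z)-g_1(\pi z)|\le(1+J)\Delta(f)+\eps .
\]
By Lemma \ref{lem:means}(c), we can take $g=g_1\circ\iota$.

(c) By Lemma \ref{lem:minimal}, Lemma \ref{lem:near}(b) applies with $Z=Y$. This gives the upper bound. The equalities then follow from \eqref{eq:easy}.
\end{proof}

\subsection{The Eberlein decomposition inside the hull}

Let $G$ be second countable. Grothendieck's criterion says that $\mu\in\WAP(G)$ if and only if $\omega=\omega'$ for all double limit pairs $(\omega,\omega')$ of $\mu$. Only some of these pairs matter for the theorem of \cite{LS}.

\begin{theorem}\label{thm:eberlein}
Let $G$ be second countable and $\mu\in\cM^\infty(G)$. The following are equivalent.
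\begin{itemize}
\item[(i)] Every double limit pair $(\omega,\omega')$ of $\mu$ with $\omega,\omega'\in\XX(\mu)_\erg$ satisfies $\omega=\omega'$.
\item[(ii)] $\mu=\mus+\mu_0$ with $\mus\in\SAP(G)$ and $\mu_0$ null.
\end{itemize}
In this case the decomposition is unique, $\mus\in\XX(\mu)$, and $\XX(\mus)$ is the only minimal component of $\XX(\mu)$.
\end{theorem}

\begin{proof}
(i)$\Rightarrow$(ii): By Corollary \ref{cor:pairs}(b), $\pi$ is injective on $Y_\erg$. Any minimal set $Z\subset Y$ lies in $Y_\erg$ and maps onto $K$. Hence $Z=Y_\erg$, and this set is the graph of a continuous $G$-map $\sigma:K\to\XX(\mu)$. Put $\mus=\sigma(0)$. Then $c*\mus=\phi_c\circ\sigma\circ\iota$ lies in $SAP(G)$. The function $\phi_c-\phi_c\circ\sigma\circ\pi$ vanishes on $Y_\erg$, so $c*(\mu-\mus)$ is null by Lemma \ref{lem:means}(c).

Every minimal component of $\XX(\mu)$ is the image of a minimal subset of $Y$, and so equals $\sigma(K)=\XX(\mus)$. The decomposition is unique because a null element of $\SAP(G)$ vanishes.

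(ii)$\Rightarrow$(i): Fix $c$, write $c*\mus=g\circ\iota$ with $g\in C(K)$, and put $H=\phi_c-g\circ\pi$. Then $H_{y_0}$ is null. By Lemma \ref{lem:means}, every $H_y$ is null, and $H$ vanishes on the support of every invariant measure on $Y$.

Let $(\omega,\omega')$ be as in (i). With $k$ from Corollary \ref{cor:pairs}(c), the function $c*(\omega-\omega')=H_{(\omega,k)}-H_{(\omega',k)}$ is null. Now lift to $Y$ an ergodic measure whose support contains $\omega$. The support of the lift contains some point $(\omega,l)$ and its orbit, so $c*\omega(t)=g(l+\iota t)$ is almost periodic. The same holds for $c*\omega'$. Thus $c*(\omega-\omega')$ is null and almost periodic, hence zero. As $c$ was arbitrary, $\omega=\omega'$.
\end{proof}

\section{Spectral and diffraction theory of translation bounded measures}\label{sec:spectral}

In this section we treat unique ergodicity and pure point spectrum, first by estimates and then by an exact criterion. Besides the results above, we use the relatively independent joining over $K$.

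\begin{lemma}\label{lem:joining}
Let $m,m'$ be invariant measures on $Y$. There is an invariant measure $\lambda$ on $Y\times Y$ which is supported in $\{(u,v)\in\supp m\times\supp m':\pi u=\pi v\}$ and satisfies
\[
\int\Phi(u)\Psi(v)\,d\lambda(u,v)=\int_K E_m\Phi(z)\,E_{m'}\Psi(z)\,dz\qquad(\Phi,\Psi\in C(Y)).
\]
In particular, its marginals are $m$ and $m'$.
\end{lemma}

\begin{proof}
Let $\beta$ run through a net of nonnegative functions in $C(K)$ of integral one whose supports shrink to $0$. Each $\beta(\pi u-\pi v)\,dm(u)\,dm'(v)$ is an invariant measure. It assigns to $\Phi(u)\Psi(v)$ the integral $\int_KE_m\Phi\cdot(\beta*E_{m'}\Psi)$. Any weak-$*$ cluster point has the stated properties.
\end{proof}

For $\sigma$-compact $G$, an invariant measure $m$ on $\XX(\mu)$ has an autocorrelation $\gamma$ and a \textbf{diffraction measure} $\widehat\gamma$. We only use that $|\widehat c|^2\widehat\gamma$ is the spectral measure of $\phi_c$ \cite{BL}, that is,
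\[
\int\phi_c(T^t\omega)\,\overline{\phi_c(\omega)}\,dm(\omega)=\int_{\widehat G}\chi(t)\,|\widehat c(\chi)|^2\,d\widehat\gamma(\chi).
\]
The continuous part of $\widehat\gamma$ is denoted by $\widehat\gamma_{\mathsf c}$.

\begin{theorem}\label{thm:spectral}
Let $\mu\in\cM^\infty(G)$.
\begin{itemize}
\item[(a)] Any two invariant measures on $\XX(\mu)$ are the marginals of an invariant measure on
\[
R=\{(\omega,\omega')\in\XX(\mu)^2:\|\omega-\omega'\|_c\le\Delta_c(\mu)\text{ for all }c\in\Cc(G)\}.
\]
\item[(b)] Let $G$ be $\sigma$-compact and $c\in\Cc(G)$. The diffraction of every invariant measure on $\XX(\mu)$ satisfies
\[
\int|\widehat c|^2\,d\widehat\gamma_{\mathsf c}\le\tfrac13\Delta_c(\mu)^2 .
\]
If $c*\mu$ is real, $\frac13$ can be replaced by $\frac14$.
\end{itemize}
\end{theorem}

\begin{proof}
(a) The set $R$ is closed and invariant. Consider the pairs $(m,m')$ of invariant measures on $Y$ whose images on $\XX(\mu)$ are the marginals of an invariant measure on $R$. They form a convex weak-$*$ closed set. By Lemma \ref{lem:joining} and Corollary \ref{cor:pairs}(a), it contains all pairs of ergodic measures. By the Krein--Milman theorem, it contains all pairs. Since invariant measures on $\XX(\mu)$ lift to $Y$, the claim follows.

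(b) Lift the given measure to an invariant measure $m$ on $Y$. This does not change the spectral measure of $\phi_c$. The mass of its continuous part is the squared distance in $L^2(Y,m)$ from $\phi_c$ to the closed span of the eigenfunctions. This span contains $g\circ\pi$ for all $g\in C(K)$. By Theorem \ref{thm:approx}(a) and Lemma \ref{lem:means}(a), for each $\eps>0$ there is such a $g$ with
\[
\|\phi_c-g\circ\pi\|_{L^2(Y,m)}\le J(c*\mu)\,\Delta_c(\mu)+\eps .\qedhere
\]
\end{proof}

For $\mu\in\WAP(G)$, the set $R$ is the diagonal, so (a) is unique ergodicity, and (b) is pure point diffraction. We now find the weakest double limit condition for the spectral conclusions of \cite{LS}. Following \cite{LSS}, and in view of \eqref{eq:vH}, a measure $\mu$ is \textbf{Weyl almost periodic} if
\[
\inf_{g\in SAP(G)}\oM(|c*\mu-g|)=0\qquad\text{for all }c\in\Cc(G).
\]

\begin{theorem}\label{thm:weyl}
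Let $G$ be second countable and $\mu\in\cM^\infty(G)$. The following are equivalent.
\begin{itemize}
\item[(i)] For every double limit pair $(\omega,\omega')$ of $\mu$, the measure $\omega-\omega'$ is null.
\item[(ii)] $\mu$ is Weyl almost periodic.
\item[(iii)] $\XX(\mu)$ is uniquely ergodic and has pure point spectrum with continuous eigenfunctions.
\end{itemize}
\end{theorem}

\begin{proof}
The equivalence of (ii) and (iii) is a theorem of \cite{LSS}. Fix $c\in\Cc(G)$.

(ii)$\Rightarrow$(i): Take $k$ from Corollary \ref{cor:pairs}(c). For $g\in C(K)$ and $H=|\phi_c-g\circ\pi|$ we have $|c*(\omega-\omega')|\le H_{(\omega,k)}+H_{(\omega',k)}$. By Lemma \ref{lem:means}(b),
\[
\oM(|c*(\omega-\omega')|)\le2\,\oM(|c*\mu-g\circ\iota|),
\]
and the right side can be made arbitrarily small.

(i)$\Rightarrow$(ii): Let $m,m'$ be ergodic measures on $Y$, let $\lambda$ be as in Lemma \ref{lem:joining}, and put $D(u,v)=|\phi_c(u)-\phi_c(v)|^2$. By Corollary \ref{cor:pairs}(b) and (i), $D_{(u,v)}$ is null for every $(u,v)\in\supp\lambda$. So the averages of $D$ along a van Hove sequence tend to zero pointwise on $\supp\lambda$. Invariance and dominated convergence give $\int D\,d\lambda=0$. Expanding the square by Lemma \ref{lem:joining}, we find
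\begin{multline*}
0=\|\phi_c-(E_m\phi_c)\circ\pi\|^2_{L^2(m)}+\|\phi_c-(E_{m'}\phi_c)\circ\pi\|^2_{L^2(m')}\\
+\|E_m\phi_c-E_{m'}\phi_c\|^2_{L^2(K)} .
\end{multline*}
Hence one function $g_0\in L^2(K)$ satisfies $\phi_c=g_0\circ\pi$ almost everywhere for every ergodic measure. For $g\in C(K)$, Lemma \ref{lem:means}(b) now gives $\oM(|c*\mu-g\circ\iota|)=\|g_0-g\|_{L^1(K)}$. This can be made arbitrarily small.
\end{proof}

\section{On the optimality of the estimates}\label{sec:optimal}

In this section we show that none of the constants in Theorems \ref{thm:main}, \ref{thm:approx} and \ref{thm:spectral} can be lowered, and that exceptional sets cannot be avoided. We take $G=\ZZ$, where translation bounded measures are bounded sequences. Unless stated otherwise, $c=1_{\{0\}}$, so that $c*\mu=\mu$.

\subsection{The constants}

\begin{example}
Let $\mu=1_\NN$, so that $\Delta_c(\mu)\le1$. The minimal components of the hull are given by the constant sequences $0$ and $1$. They have distance $1$, and each differs from $\mu$ by $1$ on a half-line. So the constants in Theorem \ref{thm:main}(b),(c) and Theorem \ref{thm:spectral}(a) are optimal.
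\end{example}

\begin{example}
Let $0<\eps<1/2$ and let $\alpha$ be irrational. Choose a continuous $h:\RR/\ZZ\to[0,1]$ with $h(0)=1$ and $\int h<\eps$, and put $\mu(n)=h(\alpha n^2)$. Every $\nu\in\XX(\mu)$ has the form $h\circ p$ with $p(n)=\alpha n^2+\beta n+\tau$.

By Weyl's theorem, $p(n)$ is equidistributed, uniformly in $\beta$ and $\tau$. So there is $N$ such that all averages of all such $\nu$ over $N$ consecutive integers lie in $[0,\eps]$. Let $c=1_{\{0\}}-N^{-1}1_{\{1,\dots,N\}}$. Then $\nu-\eps\le c*\nu\le\nu$, and hence $\Delta_c(\mu)\le1+\eps$.

Let $w\ge0$ be continuous on $\RR/\ZZ$, of integral one, and supported where $h\ge1-\eps$. For $\rho\in\SAP(\ZZ)$, the almost periodic sequence $c*\rho$ has mean zero. By Weyl's theorem and approximation by trigonometric polynomials, $w\circ p$ has Ces\`aro mean $1$, and $(w\circ p)(c*\rho)$ has Ces\`aro mean $0$. Averaging $c*\nu-c*\rho$ against $w\circ p$ gives $\|\nu-\rho\|_c\ge1-2\eps$. So the constant in Theorem \ref{thm:main}(a) is optimal.
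\end{example}

The next two examples treat the real and the complex case together. Let $r\in\{2,3\}$, $\zeta=e^{2\pi i/r}$ and $d=|1-\zeta|$. Distinct powers of $\zeta$ have distance $d$, and the relevant Jung constant is $J=1/d$. The average of $|\zeta^j-z|^2$ over $j$ is $1+|z|^2$, so
\begin{equation}\label{eq:roots}
\max_j|\zeta^j-z|\ge1\qquad\text{for all }z\in\CC .
\end{equation}

\begin{example}
Let $f$ be a sequence of powers of $\zeta$ which contains every finite word. Then $J\Delta(f)\le1$. Each $\zeta^j$ is the value of $f$ on arbitrarily long intervals. So, for $g\in SAP(\ZZ)$ and $0\le R<1$, \eqref{eq:vH} and \eqref{eq:roots} give
\[
\oM\big((|f-g|-R)_+^2\big)\ge\frac1r\sum_{j=1}^{r}M\big((|\zeta^j-g|-R)_+^2\big)\ge\frac{(1-R)^2}{r},
\]
where $M$ is the mean on $SAP(\ZZ)$. Thus the constant in Theorem \ref{thm:approx}(a) is optimal.

The hull is a full shift. Its uniform Bernoulli measure has as diffraction the Haar probability measure of the circle. Thus both constants in Theorem \ref{thm:spectral}(b) are optimal.
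\end{example}

\begin{example}\label{ex:threehalves}
Let $\val$ be the $2$-adic valuation. Put $f_0(n)=\zeta^{\val(n)}$ for $n\ne0$, and $f_0(0)=1$. We claim that for $b>0$ and $g\in SAP(\ZZ)$
\begin{equation}\label{eq:far}
\sup_{n\neq0}|bf_0(n)-g(n)|\ge b .
\end{equation}
Indeed, let $n\neq0$ be a $\delta$-almost period of $g$. At $n$, $2n$ and $4n$, the function $g$ is within $4\delta$ of $g(0)$, while $f_0$ runs through all powers of $\zeta$. Now apply \eqref{eq:roots} and let $\delta\to0$.

The hull of $f_0$ is minimal, because $f_0(p+n)=f_0(n)$ whenever $|n|<2^l$ and $\val(p)=rl$. Since $J\Delta(f_0)\le1$, \eqref{eq:far} shows that the constant in Theorem \ref{thm:approx}(c) is optimal.

For part (b) of that theorem, put $B_N=[4^N,4^N+N]\cap\ZZ$ and
\[
E=\bigcup_{N\ge1}\{n\in B_N:\val(n)=\val(N)\},\qquad f=(1+d\,1_E)\,f_0 .
\]
We first show $\Delta(f)\le d$. Passing to subsequences, we may assume that the iterated limits of $f_0$ and $1_E$ exist, that $s_i\to s$ and $t_j\to t$ in the $2$-adic integers, and that each sequence is constant or injective. If one is constant, the iterated limits agree. So let both be injective.

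If $s+t\neq0$, then $f_0(s_i+t_j)$ is constant for large $i,j$, and the iterated limits of $f$ differ by at most $d$. If $s+t=0$, it suffices to show that both iterated limits of $1_E$ vanish. Assume, say, that $\lim_j1_E(s_i+t_j)=1$ for all large $i$. Since $s_i+t\to0$ through distinct values, there are two such indices $i,i'$ for which $\val(s_i+t)$ and $\val(s_{i'}+t)$ are finite and different. For large $j$, the elements $s_i+t_j$ and $s_{i'}+t_j$ of $E$ then have different valuations, so they lie in different blocks $B_N$. Their distance is fixed and the gaps between the blocks tend to infinity. This leaves only finitely many values for $t_j$, a contradiction.

Now assume that $g\in SAP(\ZZ)$ and that $(|f-g|-R)_+$ is null. For $l\ge0$, the function
\[
1_{\{\val=l\}}\cdot\big(|(1+d)\zeta^l-g|-R\big)_+
\]
is nonnegative and almost periodic. It is dominated by $(|f-g|-R)_+$ on the arbitrarily long blocks $B_N$ with $\val(N)=l$. So it has mean zero and vanishes. As this holds for all $l$, \eqref{eq:far} gives $R\ge1+d=(1+J)d$. Thus the constant $1+J$ in Theorem \ref{thm:approx}(b) is optimal.

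In particular, Theorem \ref{thm:ladder} fails for the closure of $Y_\erg$. Otherwise Lemma \ref{lem:near} would apply to this closure, and we could take $R=Jd+\eps$.
\end{example}

\subsection{The failure of uniform approximation}

We end by showing that the second inequality in \eqref{eq:easy} has no converse. So our estimates do not follow by applying \cite{LS} to a nearby weakly almost periodic measure. That different measures of weak noncompactness can be inequivalent in general Banach spaces was shown in \cite{AT}.

\begin{proposition}
For every $N\ge2$ there is a bounded $f:\ZZ\to\RR$ with
\[
\Delta(f)\le2\qquad\text{and}\qquad\dist(f,WAP(\ZZ))\ge N-1 .
\]
\end{proposition}

\begin{proof}
Every $3$-adic integer has a unique expansion $\sum_{l\ge0}e_l3^l$ with digits $e_l\in\{-1,0,1\}$. The digits are continuous, and the ordinary integers are the elements with finitely many nonzero digits. So the set $L\subset\ZZ$ of elements with at most $2N$ nonzero digits is $3$-adically closed. For $n\in\ZZ$, let $w(n)$ be the word of its nonzero digits, from the lowest to the highest. Let $f(n)$ be the number of sign changes in $w(n)$ if this word has length $2N$, and let $f(n)=0$ otherwise.

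\emph{The defect.} Take sequences for which both iterated limits exist. We may assume that $s_i\to s$ and $t_j\to t$ $3$-adically and, by symmetry, that $\lim_i\lim_jf(s_i+t_j)\neq0$. Then $s_i+t\in L$ for large $i$, and hence $s+t\in L$. So $s$ and $t$ are ordinary integers. The nonzero digits of $s_i-s$ and $t_j-t$ move off to infinity. Therefore
\[
w(s_i+t_j)=w(s+t)\,w(s_i-s)\,w(t_j-t)
\]
if $i$ is large and $j$ is large depending on $i$. In the opposite regime the last two factors are exchanged. These two factors eventually have length at most $2N$. Passing to subsequences, we may assume that they are constant words $b$ and $b'$. With $a=w(s+t)$, the two iterated limits count the sign changes in $abb'$ and in $ab'b$. Each count is the number of sign changes inside $a$, $b$ and $b'$, plus at most two at the junctions. Hence $\Delta(f)\le2$.

\emph{The distance.} Fix a free ultrafilter on $\NN$. For $g\in WAP(\ZZ)$, let $P_{\pm1}g$ be the weak limit of $g(\cdot\pm3^l)$ along it. This defines linear contractions of $WAP(\ZZ)$ which commute with translations. Being bounded, they are weakly continuous, so they commute with each other. For $e\in\{-1,1\}^{2N}$ we have, with all limits along the ultrafilter,
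\[
(P_{e_1}\cdots P_{e_{2N}}g)(0)=\lim_{l_1}\cdots\lim_{l_{2N}}g\big(e_13^{l_1}+\dots+e_{2N}3^{l_{2N}}\big).
\]
So this iterated limit does not change when $e$ is permuted. The same iterated limit of $f$ is the number of sign changes in $e$. Among the words with $N$ letters of each sign, this number takes both values $1$ and $2N-1$. Hence $2\|f-g\|_\infty\ge2N-2$.
\end{proof}

\end{document}
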